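# On the Minimisation of History-Deterministic Automata With and Without Alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casares, Idir, Kuperberg, Mascle and Prakash proved that history-deterministic (HD) generalised coBüchi automata can be minimised in polynomial time, and that the problem is NP-complete for generalised Büchi automata. We strengthen both results. First, we extend the algorithm from coBüchi languages to all ω-regular languages: from a deterministic parity automaton, we compute in polynomial time a state-minimal alternating HD automaton for each of the parity, Rabin, Streett and Muller conditions. The parity case proves a conjecture of Casares, Löding and Walukiewicz. Second, we show that without alternation the least number of states is NP-hard to approximate within $n^{1-\varepsilon}$, already for Büchi languages over two letters.

## 1 Introduction

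Verification and synthesis rely on automata over infinite words, and their cost grows with the size of these automata. Synthesis also requires automata that compose with games. History-deterministic (HD) automata, introduced by Henzinger and Piterman [14], have this property because their choices can be made while the input is being read. The notion extends to alternating automata [3].

Finding a smallest automaton is usually hard. Schewe proved NP-completeness for deterministic and HD automata with acceptance on states [18, 19], and Casares did so for deterministic Rabin automata with acceptance on transitions [5]. Abu Radi and Kupferman found an exception: transition-based HD coBüchi automata can be minimised in polynomial time [2].

Casares, Idir, Kuperberg, Mascle and Prakash [8] extended this algorithm to HD generalised coBüchi automata. They also proved NP-completeness for deterministic generalised (co)Büchi automata and HD generalised Büchi automata, by a reduction that separates three states from four. Abu Radi and Ehlers [1] later obtained NP-hardness for the corresponding non-generalised models.

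The algorithms of [2, 8] cover only coBüchi languages. For arbitrary ω-regular languages, Casares, Löding and Walukiewicz [9] introduced consistent *layered automata*, a subclass of alternating HD parity automata with a canonical minimal form computable in polynomial time. They conjectured that this form is minimal among all alternating HD parity automata.

### Contributions

We determine the least number of states of an alternating HD automaton for every ω-regular language and each of the parity, Rabin, Streett and Muller conditions. An optimal automaton can be computed in polynomial time (Theorem 6). On coBüchi languages this recovers the algorithmic theorem of [8], and shows that its output cannot be beaten even with alternation and arbitrary Muller conditions (Corollary 13). It also proves the conjecture of [9] (Corollary 14).

Without alternation, we replace NP-hardness by an inapproximability bound with the optimal exponent (Theorem 15). One reduction covers every class between deterministic Büchi automata and nondeterministic HD Muller automata. It strengthens the hardness theorems for state minimisation in [1, 8].

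| Model | (generalised) coBüchi | (generalised) Büchi | parity, Rabin, Streett, Muller |
|---|---|---|---|
| Deterministic | **hard** | **hard** | **hard** |
| Nondeterministic HD | PTIME [2, 8] | **hard** | **hard** |
| Alternating HD | **PTIME** | **PTIME** | **PTIME** |

*Table 1. Finding the least number of states, given a deterministic automaton with $n$ states (a parity automaton in the last column). "Hard" means NP-hard to approximate within $n^{1-\varepsilon}$. Bold entries are proved here.*

**Earlier ideas.** The decomposition in Section 3 is essentially the component structure of the canonical layered automaton [9], and is not a contribution of this paper. We compute it in the manner of the alternating cycle decomposition [6]. Letting several components share states is the idea of [8]. Our formula of sums and maxima extends the memory formula of Dziembowski, Jurdziński and Walukiewicz [12], and the bounds of [6, 7] for nondeterministic HD automata recognising Muller languages. The main new step is the lower bound of Section 4.3, which applies to arbitrary alternating HD automata.

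As in [1, 10], our hardness proof exploits the auxiliary states needed to enter a safe component at the right place. Polynomial gaps are known for the minimum consistent DFA problem [17], and graph products were used for that problem in [11].

## 2 Preliminaries

### 2.1 Automata

An *automaton* $\mathcal A=(Q,\Sigma,q_{\rm init},\Gamma,\delta,\mathcal F)$ has a finite set $\Gamma$ of colours and a family $\mathcal F\subseteq 2^\Gamma$ of accepting sets. Each $\delta(q,a)$ is a formula built with $\vee$ and $\wedge$ from atoms in $\Gamma\times Q$. The *size* of $\mathcal A$ is $|Q|$.

An atom $(c,q')$ of $\delta(q,a)$ gives a *transition* from $q$ to $q'$ with letter $a$ and colour $c$. A *run* is an infinite sequence of consecutive transitions. It is *accepting* if its set of recurrent colours (those seen infinitely often) is in $\mathcal F$, and *rejecting* otherwise.

On an input word, two players build a run from $q_{\rm init}$. Eve resolves the disjunctions and Adam the conjunctions. The word is in $L(\mathcal A)$ if Eve can force an accepting run. The automaton is *nondeterministic* if it uses no conjunction, and *deterministic* if every formula is an atom. In general it is called *alternating*.

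### 2.2 Acceptance conditions

An arbitrary family $\mathcal F$ is a *Muller* condition. A *Rabin* condition is given by pairs $(G_i,B_i)$ of sets of colours, and accepts the sets that meet $G_i$ and avoid $B_i$ for some $i$. It is *generalised coBüchi* if every $G_i$ equals $\Gamma$. *Streett* and *generalised Büchi* conditions are the respective complements.

A *parity* condition has $\Gamma\subseteq\mathbb N$ and accepts the sets with even minimum. *Büchi* and *coBüchi* are the cases $\Gamma=\{0,1\}$ and $\Gamma=\{1,2\}$.

**Remark 1.** The accepting sets of a Streett condition are closed under union, and so are the rejecting sets of a Rabin condition. Parity conditions have both properties.

### 2.3 History-determinism

A *resolver* for a player makes that player's choices using only the letters and choices seen so far, including the current letter. An automaton is *HD for $L$* if:

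- Eve has a resolver that produces only accepting runs on words of $L$;
- Adam has a resolver that produces only rejecting runs on words outside $L$.

In that case $L=L(\mathcal A)$. For nondeterministic automata this is the usual notion. Such resolvers are winning strategies in finite games with ω-regular objectives, so they can be chosen with finite memory [4].

### 2.4 Graphs and residuals

Until Section 5, graphs are finite and directed, and may have parallel edges. A *component* is a strongly connected graph with at least one edge. An infinite path of a component is *rich* if every finite path occurs in it infinitely often. Every component has a rich path.

A graph $G$ is *over* $H$ if it comes with a graph morphism $\pi\colon G\to H$. A path of $G$ is a *lift* of its image. We write $\mathrm{Tr}(G)$ for the set of finite paths of $H$ that have a lift. The *follower set* $\mathrm{Fol}(g)$ consists of those with a lift starting at $g$. Paths of length zero are included.

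The graph $G$ is *deterministic* over $H$ if, for every vertex $g$, each edge leaving $\pi(g)$ has at most one lift leaving $g$. It is a *covering* if there is always exactly one. The product $G\times_H G'$ consists of the pairs of vertices, and the pairs of edges, with equal images in $H$.

The *residual graph* $\mathcal R$ of an ω-regular language $L$ has the residuals $u^{-1}L$ as vertices, and an edge $R\xrightarrow{a}a^{-1}R$ for each letter $a$. An infinite path from $R$ is *good* if its label belongs to $R$, and *bad* otherwise. This is unaffected by removing a finite prefix. In a graph over $\mathcal R$, a path is good or bad according to its image.

## 3 First properties and examples

The following facts are standard in symbolic dynamics [16, Chapter 3]. Both lemmas of this section are proved in Appendix A.

**Lemma 2.** *Let $Y,Y'$ be components that are deterministic over $H$.*

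1. *An infinite path of $H$ whose finite prefixes are all in $\mathrm{Tr}(Y)$ lifts to $Y$.*
2. *The inclusion $\mathrm{Tr}(Y)\subseteq\mathrm{Tr}(Y')$ is decidable in polynomial time.*
3. *Merging the vertices of $Y$ with equal follower sets gives a component $\overline Y$, deterministic over $H$, with pairwise distinct follower sets. The graph $Y$ is a covering of $\overline Y$, and $\mathrm{Tr}(\overline Y)=\mathrm{Tr}(Y)$.*
4. *If the follower sets of $Y$ are pairwise distinct, then some $u\in\mathrm{Tr}(Y)$ has all its lifts ending in one vertex $y$.*

In the last case we say that $u$ *synchronises $Y$ to $y$*.

**Definition 3.** A *decomposition* of $L$ is a finite forest whose nodes are components, each marked *positive* or *negative*. The roots are the strongly connected components (SCCs) of $\mathcal R$ that have an edge. Each child of a node $T$ is deterministic over $T$ and has the opposite sign. Thus every node is a graph over $\mathcal R$.

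Good paths are said to *agree* with positive nodes, and bad paths with negative nodes. We require the following of every node $T$, where $\mathrm{Tr}$ and $\mathrm{Fol}$ are taken over $T$.

- **(D1)** Every rich path of $T$ agrees with $T$.
- **(D2)** Every infinite path of $T$ that does not agree with $T$ has a suffix that lifts to a child of $T$.
- **(D3)** Distinct children $S,S'$ satisfy $\mathrm{Tr}(S)\not\subseteq\mathrm{Tr}(S')$.
- **(D4)** Distinct vertices of a child have distinct follower sets.

**Example 4.** Let $\Sigma=\{a,b_1,\dots,b_k\}$ with $k\ge2$. Let $L$ require that $aa$ occurs finitely often and that every $b_ib_i$ occurs infinitely often.

The root has one vertex and is negative. Its only child reads the words without $aa$, using two vertices that record whether the last letter was $a$. This child has $k$ negative children. The $i$-th one also forbids $b_ib_i$, and its three vertices record whether the last letter was $a$, $b_i$ or neither.

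**Lemma 5.** *A decomposition of $L$ can be computed in polynomial time from a deterministic parity automaton for $L$. It can also be computed in polynomial time from a nondeterministic HD generalised coBüchi automaton, and then all its positive nodes are leaves.*

In particular, every ω-regular language has a decomposition.

## 4 Polynomial-time construction of minimal alternating HD automata

**Theorem 6.** *Let $X$ be one of the conditions parity, Rabin, Streett and Muller. Given a deterministic parity automaton, or a nondeterministic HD generalised coBüchi automaton, one can compute in polynomial time an equivalent alternating HD $X$-automaton with the least possible number of states.*

Section 4.1 defines a number $w_X$ from a decomposition. Section 4.2 builds an automaton of that size, and Section 4.3 shows that no smaller one exists. Together with Lemma 5, this proves the theorem. We fix $L$, a decomposition of $L$, and $X$.

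### 4.1 The number of states

A positive node is *additive* if $X$ is Rabin or parity. A negative node is *additive* if $X$ is Streett or parity. No other node is additive.

We define weights from the leaves upwards. For a vertex $t$ of a node $T$ and a child $S$ of $T$, let $w_S(t)$ be the sum of $w(s)$ over the vertices $s$ of $S$ with $\pi(s)=t$. Put

$$
w(t)=\begin{cases}\max\bigl(1,\ \sum_S w_S(t)\bigr)&\text{if $T$ is additive,}\\[2pt] \max\bigl(1,\ \max_S w_S(t)\bigr)&\text{otherwise.}\end{cases}
$$

Vertices of leaves have weight $1$, and so do residuals that lie in no root. Finally, let $w_X=\sum_R w(R)$, where $R$ ranges over all residuals.

**Example 7.** In Example 4, $w_X=3$ for Streett and Muller conditions, and $w_X=3k$ for Rabin and parity conditions.

### 4.2 The construction

The colours are the nodes of the forest. A run is accepting if its recurrent colours have a lowest common ancestor and that node is positive.

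For each vertex $t$ of each node $T$, take a fresh set $Q_t$ of $w(t)$ elements, and let $Q_T=\bigcup_{t\in T}Q_t$. For each child $S$ of $T$, choose an injection $\iota_S\colon Q_S\to Q_T$ that sends each $Q_s$ into $Q_{\pi(s)}$. If $T$ is additive, choose these injections with pairwise disjoint images. The definition of the weights makes this possible.

Let $e$ be an edge of $T$ from $t$ to $t'$, and let $q\in Q_t$. The formula $\delta_T(q,e)$ is a disjunction if $T$ is negative and a conjunction if $T$ is positive. It has two kinds of operands.

- *Resets:* the atoms $(T,q')$ for all $q'\in Q_{t'}$.
- *Entering a child $S$:* if $q=\iota_S(p)$ with $p\in Q_s$, and $e$ has a lift $e'$ leaving $s$, the formula $\delta_S(p,e')$ with its states renamed by $\iota_S$.

The states of the automaton $\mathcal A_X$ are the elements of the sets $Q_R$ for residuals $R$, where $Q_R$ is a singleton if $R$ lies in no root. The initial state is any element of $Q_L$.

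For $q\in Q_R$, let $e$ be the edge $R\xrightarrow{a}a^{-1}R$. If $e$ lies in a root $T$, put $\delta(q,a)=\delta_T(q,e)$. Otherwise, let $\delta(q,a)$ be any atom with its state in $Q_{a^{-1}R}$. Every run meets this second case only finitely often.

**Proposition 8 (Correctness).** *The automaton $\mathcal A_X$ is HD for $L$, has $w_X$ states, and its accepting runs can be described by an $X$ condition. It is computable in polynomial time from the decomposition.*

*Proof.* View $\delta_T$ as an automaton that reads paths of $T$. We prove the following by induction from the leaves: from every state of $Q_T$, Eve has a resolver that accepts all good paths, and Adam has one that rejects all bad paths. By symmetry, assume that $T$ is negative.

*Adam's resolver.* Whenever Eve enters a child $S$ that she did not enter at the previous step, Adam starts his resolver for $S$ afresh. Let the input be bad. If Eve eventually enters the same child at every step, the rest of the play follows a lift of a suffix of the input. This lift is bad, so the run is rejecting by induction. Otherwise, the recurrent colours include $T$, or nodes from the subtrees of two different children. Their lowest common ancestor is $T$, so the run is again rejecting.

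*Eve's resolver.* We use a longest-suffix strategy, as in [9, 15]. A *thread* is a lift, to some child, of a suffix of the input read so far. Eve maintains a thread, ending in a vertex $s$ of a child $S$, such that the current state lies in $\iota_S(Q_s)$.

If the next edge lifts from $s$, she extends the thread, enters $S$, and follows her resolver for $S$, started at her last reset. If it does not, or if she has no thread, she picks a longest thread for the extended input and resets to a corresponding state. If there is no such thread, she resets arbitrarily.

Let the input be good. By (D2), its suffix from some position $i$ lifts to a child. Every thread picked after position $i$ therefore starts at or before $i$. A thread is determined by its starting position and starting vertex, and an abandoned thread can never be picked again. Hence Eve resets finitely often. Afterwards she follows her resolver for one child along a good path, so the run is accepting.

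This completes the induction. Every path of $\mathcal R$ eventually stays in one root. The players obtain resolvers for $\mathcal A_X$ by starting those for $T$ when the input enters the root $T$.

*The acceptance condition.* Suppose that the lowest common ancestor $T$ of the recurrent colours is additive. We claim that $T$ is itself recurrent. A transition coloured in the subtree of a child $S$ has both ends in the image of $Q_S$, and these images are disjoint. If $T$ were not recurrent, the colours would eventually stay in the subtree of a single child, a contradiction.

Let $O_T$ be the set of nodes outside the subtree of $T$. The claim gives the following descriptions.

- For Rabin, use the pairs $(\{T\},O_T)$ with $T$ positive.
- For Streett, use the complement of the analogous condition for negative $T$.
- For parity, replace each node by its *level*. Negative roots have level $1$, positive roots have level $2$, and the level increases by one from parent to child.

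For Muller, the lowest common ancestor is $T$ exactly when no colour of $O_T$ recurs and, for each child $S$, some colour of $O_S$ recurs. This gives a Boolean formula of polynomial size for the condition.

Finally, $w_X$ is at most the total number of vertices of $\mathcal R$ and of all nodes, and each $\delta(q,a)$ contains each atom at most once. ∎

### 4.3 The lower bound

**Proposition 9 (Minimality).** *Every alternating $X$-automaton $\mathcal B$ that is HD for $L$ has at least $w_X$ states.*

For nondeterministic automata, one usually splices accepting runs to obtain an accepting run on a word outside $L$. With alternation this is no contradiction, because Adam need not follow the spliced run. We therefore keep one graph for each player's resolver, and shrink the graphs until they use the same transitions.

A graph over $H$ is *annotated* if it also has a morphism to the transition graph of $\mathcal B$. Each vertex then has a *state* in $\mathcal B$ and a *position* in $H$. Each edge carries a transition, so infinite paths are accepting or rejecting.

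Let $G$ be a graph over $H$, possibly $H$ itself. Let $U$ be annotated over $G$ and $N$ annotated over $H$. The pair $(U,N)$ is *matched* if the two graphs have a state in common and satisfy:

> For all $x\in U$ and $y\in N$ with the same state, and every edge $e$ of $G$ leaving the position of $x$, there are an edge leaving $x$ over $e$ and an edge leaving $y$ over $\pi(e)$ that carry the same transition.

From such $x$ and $y$, every path of $G$ starting at the position of $x$ can thus be *jointly lifted* to two paths with the same transitions.

Let $H$ be $\mathcal R$ or a node. A *duel on $H$* is a matched pair $(E,A)$ of annotated graphs, both over $H$, such that:

1. $E$ and $A$ have the same set of states, and vertices of $E$ or $A$ with the same state have the same position;
2. the good paths of $E$ are accepting and the bad paths of $A$ are rejecting.

By (1), we may speak of the position of a state in a duel.

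**Lemma 10.** *There is a duel on $\mathcal R$ in which every residual is the position of some state.*

*Proof.* Fix finite-memory resolvers $\sigma$ for Eve and $\tau$ for Adam. The vertices of $E_0$ are the triples (state, memory of $\sigma$, residual of the word read) that occur in plays consistent with $\sigma$. There is an edge for each way of playing one more letter consistently with $\sigma$. Define $A_0$ from $\tau$ in the same way. Every infinite path of these graphs is a suffix of a play, so (2) holds.

Take $x\in E_0$ and $y\in A_0$ with the same state and with positions $R$ and $R'$. Playing $\sigma$ against $\tau$ on any word gives paths from $x$ and $y$ with the same transitions. A word in $R\setminus R'$ would give a run that is both accepting and rejecting. Hence $R\subseteq R'$.

Call a pair (state, position) *shared* if it occurs in both graphs. Applying the inclusion in both directions shows that each state is in at most one shared pair. Restrict both graphs to the vertices with shared pairs. The pair $(q_{\rm init},L)$ is shared, and playing $\sigma$ against $\tau$ leads from shared pairs to shared pairs. We obtain a duel in which every residual occurs. ∎

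The next two lemmas pass from a node to its children. In both, $(E,A)$ is a duel on a negative node $T$. For a child $S$, we regard $E\times_T S$ as an annotated graph over $S$.

**Lemma 11.** *Let $\mathcal I$ be a set of children of $T$, with $|\mathcal I|\le1$ unless $T$ is additive. Let $N\subseteq A$ and $U_S\subseteq E\times_T S$ be subgraphs such that $(U_S,N)$ is matched for every $S\in\mathcal I$. Then there are matched pairs $(U'_S,N_S)$, with $U'_S\subseteq U_S$ and $N_S\subseteq N$, such that:*

- *$U'_S$ and $N_S$ have the same set of states $K_S$;*
- *the sets $K_S$, for $S\in\mathcal I$, are pairwise disjoint;*
- *$\mathrm{Tr}(N_S)\subseteq\mathrm{Tr}(S)$.*

*Proof.* We use induction on the total number of vertices and edges of $N$ and the graphs $U_S$. There is nothing to prove if $\mathcal I=\emptyset$. Otherwise, apply the first case that fits.

*Case 1: some $U_S$ has a state or transition absent from $N$, or $N$ has one absent from every $U_S$.* Delete a vertex or edge that carries it. The edges required by the matching property carry transitions common to both graphs of a pair, and their ends have common states. They survive, as do all vertices with common states. The pairs remain matched, and induction applies.

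*Case 2: some $U_S$ is not strongly connected.* Replace it by a bottom SCC. This subgraph keeps all edges leaving its vertices, and its states occur in $N$ because Case 1 does not apply. The pair remains matched, and induction applies.

*Case 3: $N$ is not strongly connected.* Let $N_0$ be a bottom SCC of $N$. Let $\mathcal I_0$ consist of those $S$ for which $U_S$ has a state in common with $N_0$. This set is non-empty because Case 1 does not apply, and $(U_S,N_0)$ is matched for every $S\in\mathcal I_0$.

Apply induction to $\mathcal I_0$ with $N_0$, and separately to $\mathcal I\setminus\mathcal I_0$ with $N$. The sets $K_S$ from the first application consist of states of $N_0$. Those from the second avoid the states of $N_0$, by the definition of $\mathcal I_0$. So all the sets are pairwise disjoint.

*Case 4: none of the above.* All the graphs are components, and the transitions of $N$ are exactly those that occur in some $U_S$.

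Since $S$ is strongly connected, joint lifting shows that every finite path of $S$ lifts to $U_S$, and that $\mathrm{Tr}(S)\subseteq\mathrm{Tr}(N)$. A rich path of $U_S$ therefore has a rich image in $S$. As $S$ is positive, this path is good by (D1). It projects to a good path of $E$, so it is accepting. Thus the set of all colours of $U_S$ is accepting.

The set of all colours of $N$ is the union of these sets, and it is accepting too. This is immediate if $|\mathcal I|=1$, and follows from Remark 1 if $T$ is additive.

A rich path of $N$ is now an accepting path of $A$, so it is good. By (D2), a suffix of its image lifts to some child $S'$. Richness gives $\mathrm{Tr}(N)\subseteq\mathrm{Tr}(S')$. Hence
$$\mathrm{Tr}(S)\subseteq\mathrm{Tr}(N)\subseteq\mathrm{Tr}(S')\qquad\text{for all }S\in\mathcal I.$$
By (D3), $\mathcal I=\{S'\}$, and the pair $(U_{S'},N)$ is as required. ∎

**Lemma 12.** *Let $S$ be a child of $T$. Let $U\subseteq E\times_T S$ and $N\subseteq A$ be matched, with $\mathrm{Tr}(N)\subseteq\mathrm{Tr}(S)$. Then there is a duel on $S$ whose first graph is a subgraph of $U$.*

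*Proof.* Let $N'$ be the subgraph of $N\times_T S$ induced by the pairs $(y,s)$ for which some finite path of $N$ ends in $y$ and has an image $u$ that synchronises $S$ to $s$.

Take such a pair, and let $v$ be the image of a path of $N$ from $y$ to $y'$. Since $uv\in\mathrm{Tr}(S)$, the path $v$ has a lift from $s$, ending in some $s'$. Moreover, $uv$ synchronises $S$ to $s'$. Thus $\mathrm{Fol}(y)\subseteq\mathrm{Fol}(s)$ and $(y',s')\in N'$.

If $(x,s_1)\in U$ and $(y,s_2)\in N'$ have the same state, joint lifting now gives
$$\mathrm{Fol}(s_1)\subseteq\mathrm{Fol}(y)\subseteq\mathrm{Fol}(s_2).$$
Call a pair (state, vertex of $S$) *shared* if it occurs in both $U$ and $N'$. If $(q,s_1)$ and $(q,s_2)$ are shared, these inclusions hold in both directions, so $s_1=s_2$ by (D4).

Restrict $U$ and $N'$ to the vertices with shared pairs. Joint lifting leads from shared pairs to shared pairs. To see that a shared pair exists, start from vertices of $U$ and $N$ with the same state, and jointly lift a path of $S$ whose image ends with a synchronising path. Such a path exists by Lemma 2(4) and strong connectivity.

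The restricted graphs are therefore matched and satisfy (1). They inherit (2) from $E$ and $A$. ∎

*Proof of Proposition 9.* We show by induction from the leaves that, in every duel $(E,A)$ on a node $T$, each vertex $t$ is the position of at least $w(t)$ states.

We may assume that $T$ is negative. The positive case follows by exchanging $E$ with $A$, good with bad, and accepting with rejecting. Remark 1 then supplies closure of the rejecting sets under union.

By joint lifting and strong connectivity, every vertex of $T$ is the position of at least one state. It follows that $(E\times_T S,A)$ is matched for every child $S$.

Let $\mathcal I$ be the set of all children if $T$ is additive, and any single child otherwise. Lemmas 11 and 12 give a duel on each $S\in\mathcal I$, and these duels have pairwise disjoint sets of states. A state with position $s$ in one of them has position $\pi(s)$ in $(E,A)$. By induction, at least $\sum_{S\in\mathcal I}w_S(t)$ states have position $t$. Maximising over the choices of $\mathcal I$ gives the bound $w(t)$.

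Finally, the duel of Lemma 10 restricts to a duel on each root. So every residual $R$ is the position of at least $w(R)$ states. Each state has at most one position, which gives $|\mathcal B|\ge w_X$. ∎

### 4.4 Consequences

**Corollary 13.** *A minimal nondeterministic HD generalised coBüchi automaton is minimal among all equivalent alternating HD Muller automata. A minimal nondeterministic HD coBüchi automaton is minimal among all equivalent alternating HD Streett automata.*

*Proof.* By Lemma 5, we may assume that all positive nodes are leaves. Their formulas are single atoms, so $\mathcal A_X$ is nondeterministic. A run is accepting exactly when it eventually uses only one colour and that colour is positive. This is a generalised coBüchi condition, which proves the first claim with $X$ equal to Muller.

Only the levels $1$ and $2$ occur, so $\mathcal A_{\rm parity}$ is a coBüchi automaton. Since $w_{\rm parity}=w_{\rm Streett}$ for this decomposition, the second claim follows. ∎

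Dualising these automata gives the entry for Büchi conditions in the last row of Table 1.

We next recall the setting of [9]. A *layered automaton* is a sequence of deterministic transition systems, each with a morphism to the previous one. The first is complete and has an initial state. The states without a preimage are the states of an associated alternating parity automaton.

A word is *strongly accepted* from a state of an even layer if it labels a path from that state no suffix of which lifts to the next layer. *Strong rejection* is defined in the same way for odd layers. The automaton is *consistent* if no word is strongly accepted from one state and strongly rejected from another with the same image in the first layer.

By [9], the alternating automaton of a consistent layered automaton is HD. It accepts a word exactly when some suffix is strongly accepted from a state over the first-layer state reached so far. Moreover, each ω-regular language has a canonical consistent layered automaton, which is minimal among the consistent ones.

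**Corollary 14.** *The alternating automaton of the canonical layered automaton of $L$ is minimal among all alternating HD parity automata for $L$.*

*Proof.* Take $\mathcal R$ as the first layer. For $j\ge2$, take the disjoint union of the nodes of level $j$ as the $j$-th layer, with positive roots mapped to $\mathcal R$ by inclusion.

By (D2), strongly accepted words label good paths and strongly rejected words label bad paths. This layered automaton is therefore consistent and recognises $L$. It has exactly $w_{\rm parity}$ states without a preimage. The canonical one has no more, and Proposition 9 applies. ∎

## 5 Hardness of approximation without alternation

**Theorem 15.** *Let $0<\varepsilon<1/2$. Given a deterministic Büchi automaton with $n$ states over $\{0,1\}$, it is NP-hard to distinguish between the following cases:*

- *some equivalent deterministic Büchi automaton has at most $n^{\varepsilon}$ states;*
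- *every equivalent nondeterministic HD Muller automaton has at least $n^{1-\varepsilon}$ states.*

**Corollary 16.** *For every $\varepsilon>0$, the least number of states is NP-hard to approximate within $n^{1-\varepsilon}$ for deterministic automata and for nondeterministic HD automata, with Büchi, generalised Büchi, parity, Rabin, Streett or Muller conditions. The same holds for deterministic coBüchi and generalised coBüchi automata.*

The corollary follows from the theorem with a smaller $\varepsilon$, and from complementation for its last sentence. The exponent is optimal, since the input automaton is itself an $n$-approximation.

We reduce from graph colouring. We use the theorem of Feige and Kilian [13], derandomised by Zuckerman [20], in its gap form: *for every $\eta>0$, it is NP-hard to distinguish $N$-vertex graphs with $\chi(G)\le N^{\eta}$ from those with $\chi(G)\ge N^{1-\eta}$.*

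### 5.1 The language

Let $G$ be an undirected graph with vertex set $V$, and let $N=|V|$. Fix integers $\kappa\ge2$ and $d\ge1$, and distinct primes $p_v>d$ for $v\in V$. Write $[d]=\{1,\dots,d\}$.

A *query* is a pair $(i,K)$, where $i\in[d]$ and $K$ is a clique with $\kappa$ vertices. The alphabet $\Sigma$ consists of the vertices, the queries and one further letter $a$.

Cutting a word after each query divides it into *blocks*. A block is *valid* if it has the form
$$a^\ell\,x_1\cdots x_d\,(i,K)\qquad\text{with }x_1,\dots,x_d\in V\text{ and }x_i\in K.$$
Its *value* is then $x_i$. A block *fits* a vertex $v$ if it is valid and $\ell\equiv i\pmod{p_v}$. Two consecutive blocks are *linked* if the first is valid and the second fits its value.

The language $L_G$ consists of the words with infinitely many pairs of consecutive blocks that are not linked.

An automaton that knows the previous value can recover $i$ from $\ell$, so it only needs to store $x_i$. The expensive task is to find a value when the previous one is unknown. A colouring makes this task cheap.

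**Lemma 17.** *From a proper $k$-colouring of $G$, one can build a deterministic Büchi automaton for $L_G$ with*
$$\sum_{j=0}^d k^j+\sum_{v\in V}p_v+d^2N+1$$
*states, in time polynomial in this number and in $|\Sigma|$.*

*Proof.* The automaton has a search mode and a check mode.

The search states are the sequences of at most $d$ colours of the colouring. The empty sequence $\bot$ is initial. In this mode the automaton ignores $a$ and records the colours of the first $d$ vertices it reads. On a query $(i,K)$, it moves to the check state $(v,0)$, where $v$ is the vertex of $K$ with the $i$-th recorded colour. There is at most one such vertex because $K$ is a clique. If there is none, it uses an arbitrary fixed vertex. Thus:

> **(S)** From $\bot$, every block leads without a Büchi transition to some state $(v,0)$. If the block is valid, $v$ is its value.

In check mode, the states $(v,r)$ with $0\le r<p_v$ count the letters $a$ modulo $p_v$. When the first vertex arrives, $r$ must lie in $[d]$. States $(r,j,u)\in[d]\times[d]\times V$ then record the number $j$ of vertices read and the vertex $u=x_{\min(j,r)}$. A vertex or letter $a$ that violates this format leads to a failure state, which waits for the next query.

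From $(r,d,u)$, a query $(r,K)$ with $u\in K$ leads to $(u,0)$. Every other query read in check mode leads to $\bot$, and these are the only Büchi transitions. Thus:

> **(C)** From $(v,0)$, a block that fits $v$ and has value $u$ leads to $(u,0)$ without a Büchi transition. Every other block leads to $\bot$ by a Büchi transition.

Words with finitely many queries are rejected and lie outside $L_G$. Consider a word with infinitely many blocks. If its run has finitely many Büchi transitions, then eventually every block falls under the first case of (C), so all later pairs are linked. Conversely, suppose that all pairs are linked from some point on. After any further Büchi transition, (S) finds the correct value, and by (C) no Büchi transition occurs again. ∎

### 5.2 The lower bound

**Lemma 18.** *Let $W\subseteq V$ and $b\ge1$ be such that every subset of $W$ with more than $b$ vertices contains a $\kappa$-clique. Let $P=\min_v p_v$. Then every nondeterministic HD Muller automaton for $L_G$ has at least $\min\{(|W|/b)^d,\ P^\kappa\}$ states.*

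*Proof.* Suppose that such an automaton has $m$ states, with $m$ smaller than both numbers. Fix a resolver for Eve and put $\ell=m\prod_v p_v$. We construct an accepting run, and then change its label to a word outside $L_G$ while preserving its recurrent transitions.

*Step 1: a bundle of paths after each prefix.* Let $u$ be a finite word. Classify the words $x\in W^d$ by the state that the resolver reaches on $ux$. Some class has more than $b^d$ elements. Its projection to some coordinate $i$ therefore has more than $b$ vertices, and contains a $\kappa$-clique $K$. For each $v\in K$, choose a word $x^v$ in this class whose $i$-th letter is $v$.

After $u$, the resolver reads $x^v$ along a path $\alpha_v$, and then $(i,K)a^\ell$ along a path $\beta_v$. All the paths $\alpha_v$ have the same first state and the same last state.

Since $\ell\ge m$, the path $\beta_v$ contains a cycle labelled $a^{\lambda_v}$ with $1\le\lambda_v\le m$. Since $m<P^\kappa$, some vertex $f(v)\in K$ satisfies
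$$p_{f(v)}\nmid\lambda_v.\tag{$*$}$$
The map $f\colon K\to K$ has a cycle, so it permutes some non-empty set $C\subseteq K$.

The *bundle* of $u$ consists of $i$, $K$, $C$, $f$, and the paths $\alpha_v,\beta_v$ for $v\in C$ with their chosen cycles. Only finitely many bundles are possible.

*Step 2: an accepting run.* We build a word in stages, starting from the empty word. If the current prefix is $u$, we append $x^v(i,K)a^\ell$, using the bundle of $u$. Over the stages at which a given bundle occurs, we let $v$ run cyclically through $C$.

In every block of the resulting word, the number of letters $a$ is divisible by all the primes $p_v$, whereas $1\le i\le d<p_v$. No pair is linked, so the word is in $L_G$ and the resolver's run $\rho$ is accepting. Its recurrent transitions are exactly those of the paths $\alpha_v,\beta_v$, for $v\in C$, in the bundles that occur infinitely often.

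*Step 3: changing the label.* At every stage, replace $\alpha_v\beta_v$ by $\alpha_{f(v)}\beta_v$. The result is a run because the paths $\alpha_v$ of a bundle share their endpoints. It has the same recurrent transitions as $\rho$ because $f$ permutes $C$. The block completed at this stage is valid and now has value $f(v)$.

Let $i'$ be the index queried at the next stage. By $(*)$, there is an integer $h\ge0$ with
$$\ell+h\lambda_v\equiv i'\pmod{p_{f(v)}}.$$
Repeat the chosen cycle of $\beta_v$ another $h$ times. Doing this at every stage leaves the recurrent transitions unchanged, so the run is still accepting. But all consecutive blocks of its label are now linked, so the label is outside $L_G$. This is a contradiction. ∎

### 5.3 Proof of Theorem 15

*Two letters.* Enumerate $\Sigma=\{a_0,\dots,a_{m-1}\}$. Decode a binary word with infinitely many $1$s by cutting it after each $1$ and replacing $0^j1$ by $a_{\min(j,m-1)}$. Let $L'_G$ consist of the binary words that have infinitely many $1$s and decode to a word of $L_G$.

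Adding a counter for the $0$s turns a deterministic Büchi automaton for $L_G$ into one for $L'_G$, and multiplies its size by $|\Sigma|$.

Conversely, a nondeterministic HD Muller automaton for $L'_G$ gives one for $L_G$ on the same states. Its $a_j$-transitions are the paths labelled $0^j1$, each coloured by its set of colours. A run is accepting if the union of its recurrent sets is accepting in the original automaton, and the resolver simulates the original resolver. Hence Lemma 18 also holds for $L'_G$.

*Parameters.* Choose a constant $\kappa$ with $(3\kappa+3)/\kappa^2\le\varepsilon$. Put $d=\kappa^2$ and $\eta=1/d$. We may assume that $N$ is sufficiently large in terms of $\kappa$.

By the prime number theorem, $[N^\kappa,2N^\kappa]$ contains at least $N$ primes. We find the $p_v$ among them in polynomial time. We have $|\Sigma|\le 1+N+dN^\kappa\le N^{\kappa+1}$. By Lemma 17, a $k$-colouring gives a deterministic Büchi automaton for $L'_G$ whose size lies between $k^d$ and
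$$N^{\kappa+1}\bigl((d+1)k^d+3N^{\kappa+1}\bigr).$$
The reduction outputs this automaton for the trivial $N$-colouring. It runs in polynomial time, and the size $n$ of its output satisfies $N^d\le n\le N^{d+\kappa+2}$.

*Small chromatic number.* If $\chi(G)\le N^{1/d}$, an optimal colouring has $k^d\le N$. It gives an equivalent deterministic Büchi automaton with at most $N^{2\kappa+3}\le n^{\varepsilon}$ states.

*Large chromatic number.* Suppose that $\chi(G)\ge N^{1-1/d}$, and let $z=\lceil N^{2/d}\rceil$. Remove independent sets of size $z$ for as long as possible. At most $N^{1-2/d}$ sets are removed, so the remaining set $W$ satisfies
$$|W|\ge\chi(G)-N^{1-2/d}\ge N^{1-2/d}.$$
By the Erdős–Szekeres bound, every graph with at least $\binom{\kappa+z-2}{\kappa-1}$ vertices contains a $\kappa$-clique or an independent set of size $z$. This binomial coefficient is at most $z^{\kappa-1}$, so Lemma 18 applies with $b=z^{\kappa-1}$. We have $P^\kappa\ge N^d$ and, since $z\le2N^{2/d}$,
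$$(|W|/b)^d\ \ge\ 2^{-(\kappa-1)d}N^{d-2\kappa}\ \ge\ N^{d-2\kappa-1}.$$
Every equivalent nondeterministic HD Muller automaton therefore has at least
$$N^{d-2\kappa-1}\ \ge\ n/N^{3\kappa+3}\ \ge\ n^{1-\varepsilon}$$
states. ∎

## 6 Conclusion

With alternation, the least size of an HD automaton is given by one formula of sums and maxima, for every ω-regular language and all four conditions. The tractable cases of [2, 8] are instances in which the optimal automaton needs no conjunctions. If conjunctions are forbidden, even approximation within $n^{1-\varepsilon}$ is NP-hard for Büchi languages.

The lower bound of Proposition 9 holds for all alternating HD automata, but the algorithm needs an input from which a decomposition can be computed. We leave open whether this is possible in polynomial time from an arbitrary nondeterministic HD parity automaton.

## A Computing a decomposition: Proofs for Section 3

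*Proof of Lemma 2.*

(1) This follows from König's lemma.

(2) Inclusion of follower sets is inclusion of deterministic finite automata. It therefore suffices to show that $\mathrm{Tr}(Y)\subseteq\mathrm{Tr}(Y')$ holds exactly when $\mathrm{Fol}(y)\subseteq\mathrm{Fol}(y')$ for some $y\in Y$ and $y'\in Y'$.

If such a pair exists, the inclusion holds because every finite path of $Y$ is a suffix of a path from $y$. Suppose that no such pair exists. Start with an empty path $p$ of $Y$, and treat the vertices of $Y'$ in turn. If the image of $p$ lifts from the current vertex, let $y'$ be the end of this lift and $y$ the end of $p$. Extend $p$ by a path with image in $\mathrm{Fol}(y)\setminus\mathrm{Fol}(y')$. By determinism, the image of $p$ no longer lifts from the current vertex. At the end, it lies in $\mathrm{Tr}(Y)\setminus\mathrm{Tr}(Y')$.

(3) Vertices with equal follower sets have the same image, and the same edges of $H$ lift from them. By determinism, their corresponding successors again have equal follower sets. Merging such vertices and their corresponding edges therefore gives a well-defined quotient that is covered by $Y$ and preserves follower sets.

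(4) Choose $u\in\mathrm{Tr}(Y)$ whose lifts have as few distinct endpoints as possible. If there are two endpoints, some path $v$ lifts from exactly one of the two. Then $uv\in\mathrm{Tr}(Y)$ has fewer endpoints, a contradiction. ∎

*Proof of Lemma 5.* Both constructions use the same operation. To *reduce* a family of components that are deterministic over $T$, keep one member $Y$ for each inclusion-maximal set $\mathrm{Tr}(Y)$, and replace it by $\overline Y$. By Lemma 2, this takes polynomial time and ensures (D3) and (D4). Every infinite path of $T$ that lifts to a member of the original family also lifts to a member of the reduced family.

*From a deterministic parity automaton $\mathcal D$.* Remove the unreachable states. Language equivalence of states is decidable in polynomial time, so we can compute $\mathcal R$. The automaton $\mathcal D$ is a covering of $\mathcal R$, and its good paths are exactly its accepting paths. Call a component contained in $\mathcal D$ positive if its least colour is even, and negative otherwise.

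With each node $T$ we keep a component $Z_T\subseteq\mathcal D$ that covers $T$, compatibly with the maps to $\mathcal R$. We give $T$ the sign of $Z_T$. For a root $T$, let $Z_T$ be a bottom SCC of the subgraph induced by the states over $T$.

Given $T$ and $Z_T$, consider the maximal components of the opposite sign contained in $Z_T$. They are vertex-disjoint, because the union of two intersecting components of one sign has that sign. Each is an SCC of the subgraph formed by the edges of colour at least $c$, for some $c$, so they can be found in polynomial time. Reduce this family to obtain the children of $T$, and put $Z_{\overline Y}=Y$.

As $T$ is strongly connected, the covering $Z_T\to T$ is onto, and every infinite path of $T$ lifts to $Z_T$. If the path does not agree with $T$, the recurrent edges of its lift form a component of the opposite sign. This proves (D2).

For (D1), fix an edge $e$ of $Z_T$ and a vertex $t$ of $T$. There is a finite path from $t$ all of whose lifts contain $e$: treat the vertices over $t$ in turn, and extend the path until the lift from the current vertex crosses $e$. A lift of a rich path therefore crosses every edge of $Z_T$ infinitely often, so the path agrees with $T$.

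The least colour of $Z_T$ increases strictly from parent to child. The graphs $Z_T$ at any one depth are vertex-disjoint. The forest therefore has polynomial size and is computed in polynomial time.

*From a nondeterministic HD generalised coBüchi automaton.* By [8, Sections 3.3 and 4.1] and [2, 15], one can compute in polynomial time an equivalent nondeterministic coBüchi automaton $\mathcal C$ with these properties:

- every state is reachable, and $\mathcal C$ is HD from every state;
- every $a$-transition from a state with language $R$ leads to a state with language $a^{-1}R$;
- each state has at most one *safe* transition (one of colour $2$) per letter.

Language equivalence of its states is decidable in polynomial time [2, 15]. We can thus compute $\mathcal R$, and $\mathcal C$ is a graph over $\mathcal R$.

A *safe component* is an SCC, with at least one edge, of the graph of safe transitions. It is deterministic over a root, and all its infinite paths are good. Conversely, every good path of a root $T$ has a suffix that lifts to a safe component over $T$, as one sees by taking an accepting run on its label.

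If some safe component $Y$ over $T$ lifts every finite path of $T$, then all infinite paths of $T$ are good by Lemma 2(1). We make $T$ a positive leaf.

Otherwise no rich path of $T$ is good, and we make $T$ negative. Its children are obtained by reducing the family of safe components over $T$, which gives (D2). All infinite paths of these children are good, and we make them positive leaves. ∎
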